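\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}

\title[Lifespan for a 3-D quasilinear wave equation]{A short proof of the sharp lifespan for a 3-D quasilinear wave equation with small radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ding, Witt, and Yin proved that nontrivial small radial solutions of the 3-D wave equation $\p_t^2u-(1+u+\p_tu)\Delta u=0$ have a finite lifespan $T_\ve$, and they computed the limit of $\ve\ln T_\ve$. We give an elementary proof of their theorem. A pair of Riemann invariants locates the outgoing characteristics up to an error $O(\ve)$. The lower bound for $T_\ve$ follows from this estimate by Taylor's formula and Gronwall's inequality. The upper bound follows because characteristics of one family cannot cross. Only the standard local existence theory is quoted.
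\end{abstract}

\maketitle

\section{Introduction and main result}

Consider in $[0,\infty)\times\R^3$ the quasilinear wave equation
\[
\sum_{i,j=0}^3g_{ij}(u,\nabla u)\,\p_{ij}u=0,\qquad (u,\p_tu)|_{t=0}=(\ve u_0,\ve u_1).
\tag{1.1}
\]
Here $x_0=t$, $\nabla$ is the space-time gradient, $u_0,u_1\in C_0^\infty(\R^3)$, $\ve>0$ is small, and the linearization at $u=0$ is the wave equation.

When the $g_{ij}$ depend on $\nabla u$ alone, the null condition gives global existence \cite{Ch,Kl}. Without it, solutions in general blow up \cite{J85,Sp}, and the sharp lower bound for their lifespan is due to John \cite{J87} and H\"ormander \cite{H87}. When the $g_{ij}$ depend on $u$ alone, small solutions are global, by work of Lindblad \cite{L92,L08} and Alinhac \cite{Al}.

The model for the mixed case is
\[
\p_t^2u-(1+u+\p_tu)\Delta u=0,\qquad (u,\p_tu)|_{t=0}=(\ve u_0,\ve u_1).
\tag{1.2}
\]
Let $u_0,u_1$ be radial and supported in $\{|x|\le M\}$, $M>0$, and regard them as even functions on $\R$. Their radiation field
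\[
F(s)=\frac12\Bigl(su_0(s)+\int_s^\infty\sigma u_1(\sigma)\,d\sigma\Bigr)
\]
vanishes for $|s|\ge M$. The first summand is odd and the second is even, so $F\equiv0$ only if $u_0\equiv u_1\equiv0$. Put
\[
\tau_*(s)=\frac2{F'(s)}\ln\frac{F''(s)}{F''(s)-F'(s)}\quad\text{if }F'(s)\ne0,
\qquad
\tau_*(s)=\frac2{F''(s)}\quad\text{if }F'(s)=0.
\]
Let $S$ be the set of $s\in(-M,M)$ at which $\tau_*(s)$ is defined and positive (this is the set $A\cup B$ of \cite{DWY}), and let
\[
\tau_0=\min_{s\in S}\tau_*(s).
\tag{1.3}
\]
We shall see in Lemma 2.1 that this minimum exists. Our purpose is to give a short proof of the following theorem of Ding, Witt, and Yin \cite{DWY}.

\begin{theorem}
Let $u_0,u_1\in C_0^\infty(\R^3)$ be radial and not both zero. Then the lifespan $T_\ve$ of the $C^\infty$ solution of \textup{(1.2)} satisfies
\[
\lim_{\ve\to0}\ve\ln T_\ve=\tau_0\in(0,\infty).
\]
\end{theorem}

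\begin{remark}
The only earlier proof known to us is the one in \cite{DWY}. It obtains the lower bound, following H\"ormander \cite{H97}, from a matched approximate solution, energy estimates with up to four commuting vector fields, and the Hardy and Klainerman--Sobolev inequalities. It obtains the upper bound, following John \cite{J85}, from $L^1$ and weighted $L^\infty$ estimates involving second derivatives and a comparison lemma for Riccati equations. Recent sharp results for other equations \cite{DHY,KWYY} also combine a lower bound of H\"ormander's type with a Riccati equation. None of these tools is needed here. On the other hand, our lower bound uses the radial symmetry assumed in the theorem, which the vector field method does not require.
\end{remark}

\begin{remark}
Several of our ingredients are known. The functions $\mu$ and $q$ of Lemma 2.1 describe the characteristics of H\"ormander's asymptotic equation and were computed in \cite{DWY}. Working in a strip along the light cone, which incoming characteristics cross in bounded time, is John's idea \cite{J85}; see \cite{HKSW} for an account in characteristic coordinates. Lindblad \cite{L92} used pointwise estimates along characteristics to prove existence of radial solutions. The study of blowup through Riemann invariants is classical \cite{Lax}; for recent uses see \cite{ASY,SY}. The interpolation in Lemma 3.1 is the usual proof of Landau's inequality. What we add is the identity (2.7), and the observation that an estimate of first derivatives alone determines both bounds for $T_\ve$.
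\end{remark}

The proof runs as follows. In \S2 we show that the first derivatives of $U=ru$ are almost constant on outgoing characteristics, and we locate these curves. No bound for second derivatives enters after a fixed initial time, so the result remains valid up to the blowup. In \S3 we treat times with $\ve\ln t\le b<\tau_0$. There the first derivatives of $U/\ve$ are close to Lipschitz functions, and a crude bound for third derivatives yields a bound of the right order for second derivatives. A linear Gronwall inequality then improves the crude bound. No decay in time is needed near $r=0$, because characteristics pass through this region with speed close to one. In \S4 we observe that two characteristics would cross if the solution lived too long.

We quote only the local theory for (1.2). See \cite[\S6.4]{H97}, or \cite[Ch.~2]{Ma} applied to the symmetrizable system for $(u,\nabla u)$.
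\begin{itemize}
\item[(a)] For small $\ve$ there is a unique maximal solution $u\in C^\infty([0,T_\ve)\times\R^3)$ with $1+u+\p_tu>0$. It is radial and vanishes for $|x|\ge t+M$. If $T_\ve<\infty$, then $\inf(1+u+\p_tu)=0$ or $\sum_{|\alpha|\le2}|\nabla^\alpha u|$ is unbounded.
\item[(b)] For fixed $t_0>0$ and small $\ve$, one has $T_\ve>t_0$ and $\|u\|_{C^3([0,t_0]\times\R^3)}\le C\ve$.
\end{itemize}

\smallskip
\noindent\emph{Notation.} The subscripts $t,r,s,\tau$ denote derivatives, and $|\p f|=|f_t|+|f_r|$. Given $b>0$, we put
\[
t_0=2M,\qquad \tau=\ve\ln(t/t_0),\qquad T=\min\{T_\ve,\ t_0e^{b/\ve}\}.
\]
The constants $C$, the constants in $O(\cdot)$, and the required smallness of $\ve$ depend only on $u_0$, $u_1$, $M$, and $b$.

\section{The outgoing characteristics}

In this section $b>0$ is arbitrary. We first describe the limiting position of the characteristics. Define $\mu(\tau,s)$ and $q(\tau,s)$, for $\tau\ge0$ and $s\in\R$, by
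\[
2\mu_\tau=F'(s)\mu-F''(s),\quad \mu(0,s)=1,\qquad q(\tau,s)=M-\int_s^M\mu(\tau,\sigma)\,d\sigma.
\tag{2.1}
\]
Thus $q_s=\mu$, and $\mu=1$ for $|s|\ge M$. Let $\K$ be the bounded operator on $C([-M,M])$ given by
\[
(\K g)(s)=F'(s)g(s)+\int_s^MF''(\sigma)g(\sigma)\,d\sigma .
\]
For $g\in C^1$, integration by parts gives $(\K g)(s)=-\int_s^MF'g'\,d\sigma$. Integrating (2.1) over $[s,M]$, we therefore get
\[
2q_\tau=\K q-F',\qquad q(0,s)=s.
\tag{2.2}
\]

\begin{lemma}
The minimum in \textup{(1.3)} exists and is positive. One has $\mu>0$ for $0\le\tau<\tau_0$, and there is an $s_0\in(-M,M)$ such that $\mu(\tau,s_0)<0$ for all $\tau>\tau_0$.
\end{lemma}

\begin{proof}
By (2.1),
\[
e^{-F'(s)\tau/2}\mu(\tau,s)=1-\frac{F''(s)}2\int_0^\tau e^{-F'(s)\lambda/2}\,d\lambda .
\tag{2.3}
\]
Evaluating the integral shows that $\mu(\tau,s)=0$ exactly when $s\in S$ and $\tau=\tau_*(s)$.

Since $F\not\equiv0$ has compact support, $F'$ is negative somewhere. Between such a point and the next zero of $F'$ there is an $s$ with $F'(s)<0<F''(s)$. For this $s$ the right side of (2.3) tends to $-\infty$ as $\tau\to\infty$. Hence the zero set of $\mu$ is nonempty. It is closed, lies in $\{|s|<M\}$, and misses $\{\tau=0\}$. So it contains a point $(\tau_0,s_0)$ with least $\tau$, and $\tau_0>0$. By (2.3), $F''(s_0)>0$, and then the right side of (2.3) at $s_0$ is strictly decreasing in $\tau$.
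\end{proof}

We now turn to the solution. Write $u(t,r)=u(t,r,0,0)$ for $r\in\R$, and set
\[
U=ru,\qquad a=1+u+u_t,\qquad c=\sqrt a,\qquad h=c-1,\qquad L_\pm=\p_t\pm c\,\p_r .
\]
These functions are smooth, $U$ is odd in $r$, and $a$ is even in $r$. Equation (1.2) becomes
\[
U_{tt}=aU_{rr},\qquad U+U_t=r(a-1)=2rh+rh^2 .
\tag{2.4}
\]
By (b), $U_{tt}-U_{rr}=O(\ve^2)$ for $t\le t_0$. The free wave with the same data as $U$ is $\ve F(r-t)-\ve F(-r-t)$. So d'Alembert's formula gives, for $r\ge0$,
\[
U_r(t_0,r)=\ve F'(r-t_0)+O(\ve^2),\qquad U_t(t_0,r)=-\ve F'(r-t_0)+O(\ve^2).
\tag{2.5}
\]

Our Riemann invariants are
\[
R_\pm=U_t\mp U_r-rh^2 .
\tag{2.6}
\]
The correction $rh^2$ removes all second derivatives of $U$ from the source terms of their transport equations.

\begin{lemma}
One has
\[
L_\pm R_\pm=\pm h^2-\frac hc\,L_\pm U .
\tag{2.7}
\]
\end{lemma}

\begin{proof}
The two equations in (2.4) give, respectively,
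\begin{align*}
L_\pm(U_t\mp U_r)&=h\,(cU_{rr}\pm U_{tr})=\frac hc\,L_\pm U_t,\\
\frac hc\,L_\pm(U+U_t)&=\pm h(c^2-1)+2rh\,L_\pm h=\pm h^2+L_\pm(rh^2).
\end{align*}
Eliminating $L_\pm U_t$ yields (2.7).
\end{proof}

For $t_0\le t<T$, define the outgoing characteristics $r=X(t,s)$ by
\[
X_t=c(t,X),\qquad X(t_0,s)=t_0+s .
\]
The function $c$ is smooth and equals $1$ for $|r|\ge t+M$. Hence $X(t,\cdot)$ is an increasing diffeomorphism of $\R$, and $X=t+s$ for $s\ge M$. Put $\rho(t)=X(t,-M)$.

\begin{proposition}
Let $b>0$ and let $\ve$ be small. For $t_0\le t<T$ and $s\ge-M$ one has $\rho(t)\ge t/2$ and
\begin{gather*}
U_r(t,X(t,s))=\ve F'(s)+O(\ve^2),\qquad U_t(t,X(t,s))=-\ve F'(s)+O(\ve^2),
\tag{2.8}\\
X(t,s)=t+q(\tau,s)+O(\ve).
\tag{2.9}
\end{gather*}
\end{proposition}

\begin{proof}
For $s\ge M$, (2.8) and (2.9) hold without error terms. So we work in the strip $\rho(t)\le r\le t+M$. Let $K=1+\max|F'|$, and suppose that for some $T'<T$
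\[
|U_t|\le K\ve,\quad |U_r|\le K\ve,\quad c\ge\tfrac12\qquad\text{in the strip, for }t_0\le t\le T'.
\tag{2.10}
\]
At $t=t_0$ these inequalities are strict, by (2.5) and (b).

\smallskip
\emph{Step 1. The width of the strip.} Since $\rho(t_0)=t_0/2$ and $\rho'\ge1/2$, we have $\rho(t)\ge t/2$. Let $d(t)=1+t+M-\rho(t)$. Integrating $U_r$ from $r=t+M$ gives $|U|+|U_t|\le K\ve d$ in the strip. By (2.4),
\[
|h|\le|a-1|\le 2K\ve\,d(t)/t .
\]
As $d'(t)=-h(t,\rho(t))$, Gronwall's inequality gives $d\le(1+2M)e^{2Kb}$. Thus in the strip
\[
|r-t|\le C,\qquad h=O(\ve/t),\qquad rh^2=O(\ve^2/t).
\tag{2.11}
\]

\smallskip
\emph{Step 2. Proof of \textup{(2.8)}.} By (2.7), (2.10), and (2.11), $L_-R_-=O(\ve^2/t)$. Follow the integral curve of $L_-$ backward in time from a point $(t,r)$ of the strip. It moves away from the inner edge, and $r-t$ grows along it at the rate $1+c>1$. So at some time $t'\ge\max\{t_0,t-C\}$ it reaches the outer edge or the initial line. In the first case $R_-=0$ there. In the second case $R_-=O(\ve^2)$ there, by (2.5), and $t\le C$. Since $t/t'\le C$, in both cases
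\[
R_-(t,r)=O(\ve^2/t).
\]
It follows that $L_+U=R_-+rh^2+hU_r=O(\ve^2/t)$. Now (2.7) gives $L_+R_+=O(\ve^2/t^2)$, which is integrable in $t$. By (2.5),
\[
R_+(t,X(t,s))=-2\ve F'(s)+O(\ve^2).
\]
Adding and subtracting the estimates for $R_\pm$, we obtain (2.8) for $t\le T'$. For small $\ve$, (2.8) and (2.11) make the inequalities (2.10) strict. By continuity, all of the above holds for $t_0\le t<T$.

\smallskip
\emph{Step 3. Proof of \textup{(2.9)}.} Let $Q(\tau,s)=X(t,s)-t$. The function $Q_s=X_s$ is positive, and its integral over $[-M,M]$ is $d-1\le C$. Hence (2.8) gives
\[
U(t,X(t,s))=-\int_s^MU_r(t,X(t,\sigma))\,Q_s(\tau,\sigma)\,d\sigma=\ve\,(\K Q)(\tau,s)+O(\ve^2).
\]
Moreover $\ve Q_\tau=th$, and $2th=U+U_t+O(\ve/t)$ by (2.4) and (2.11). Therefore
\[
2Q_\tau=\K Q-F'+O(\ve+1/t),\qquad Q(0,s)=s .
\]
Since $1/t=t_0^{-1}e^{-\tau/\ve}$, the integral of the error term with respect to $\tau$ is $O(\ve)$. Subtracting (2.2) and applying Gronwall's inequality in $C([-M,M])$, we find $Q-q=O(\ve)$.
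\end{proof}

\section{The lower bound for $T_\ve$}

In this section $0<b<\tau_0$. By Lemma 2.1 there is a $\delta>0$ such that $q_s=\mu\ge\delta$ on $[0,b]\times\R$. We work on the whole line $r\in\R$ and put
\[
P=U_{rr},\qquad I=\{(t,r):\ t_0\le t<T,\ |r|\le\rho(t)\}.
\]
By (2.5), (2.8), and parity,
\[
|\p U|\le C\ve^2\quad\text{on the bottom $t=t_0$ and on the sides $|r|=\rho(t)$ of $I$}.
\tag{3.1}
\]
We use the continuity method. Suppose that for some $T'<T$ and all $t\in[t_0,T']$
\[
|\p P|\le\ve^{3/4}\quad\text{for all }r,\qquad\qquad |\p U|\le\ve^{7/4}\quad\text{in }I .
\tag{3.2}
\]
At $t=t_0$ these inequalities are strict, by (b) and (3.1). The coefficients in the equations below are controlled by
\[
k=|\p a|+|P/r| .
\]
Note that $P/r$ is smooth, because $P$ is odd.

\begin{lemma}
Assume \textup{(3.2)}. There is a function $\kappa(r)\ge0$ with $\int_\R\kappa\,dr\le C\ve^{1/4}$ such that, for $t_0\le t\le T'$,
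\[
k\le\kappa(r)\quad\text{in }I,\qquad\qquad k\le C\ve/t\quad\text{outside }I .
\]
Moreover, for these $t$,
\[
|\p U|+|\p U_r|+|a-1|\le
\begin{cases}
C\ve^{5/4}&\text{in }I,\\
C\ve&\text{outside }I.
\end{cases}
\tag{3.3}
\]
\end{lemma}

\begin{proof}
By parity we may take $r\ge0$. The bounds for $|\p U|$ follow from (3.2) and (2.8). Let $f$ be $U_t$ or $U_r$, and let $\eta=\ve^{1/2}\le M$. Since $|f_{rr}|\le|\p P|\le\ve^{3/4}$, Taylor's formula gives, for either sign,
\[
|f_r(t,r)|\le\eta^{-1}|f(t,r\pm\eta)-f(t,r)|+\ve^{5/4}.
\]
In $I$ we take the minus sign. Both points then lie in $I$, so $|f_r|\le3\ve^{5/4}$ by (3.2). Outside $I$ we take the plus sign and write $r=X(t,s)$, $r+\eta=X(t,s')$, where $-M<s<s'$. By (2.9),
\[
\delta(s'-s)\le q(\tau,s')-q(\tau,s)\le\eta+C\ve\le C\eta .
\]
Then (2.8) gives $|f(t,r+\eta)-f(t,r)|\le C\ve\eta$, so $|f_r|\le C\ve$. This proves the bounds for $|\p U_r|$. Those for $|a-1|$ follow, because $U(t,0)=0$ implies
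\[
u=\int_0^1U_r(t,\theta r)\,d\theta,\qquad a-1=\int_0^1(U_r+U_{tr})(t,\theta r)\,d\theta .
\tag{3.4}
\]
Thus (3.3) holds.

Differentiating (2.4), we get
\[
ra_t=U_t+aP,\qquad ra_r=U_r+U_{tr}-(a-1).
\tag{3.5}
\]
So $rk$ also obeys the bounds in (3.3). Outside $I$ we have $r\ge t/2$, and hence $k\le C\ve/t$. In $I$ we get $k\le C\ve^{5/4}/r$. For small $r$ we use instead
\[
|P/r|\le\sup_r|P_r|,\qquad |U_t/r|\le\sup_r|U_{tr}|,\qquad |a_r|\le\sup_r|P+P_t| .
\]
The first two inequalities hold by oddness, and the third by (3.4). Together with the formula for $a_t$ they give $k\le C\ve^{3/4}$. We can therefore take $\kappa=C\ve^{3/4}$ for $|r|\le1$, $\kappa=C\ve^{5/4}/|r|$ for $1<|r|\le T+M$, and $\kappa=0$ otherwise. Since $\ln(T+M)\le C/\ve$, the integral of $\kappa$ is at most $C\ve^{1/4}$.
\end{proof}

\begin{proposition}
If $0<b<\tau_0$ and $\ve$ is small, then $T_\ve>t_0e^{b/\ve}$.
\end{proposition}

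\begin{proof}
Assume (3.2). By (3.3), $1/2\le c\le2$. Hence $|\p f|$ is comparable to $|L_+f|+|L_-f|$ for every $f$, and $|L_\pm c|\le Ck$. Also $|dr/dt|\ge1/2$ on each integral curve of $L_+$ or $L_-$, so that along such a curve
\[
\int\kappa(r(t))\,dt\le2\int_\R\kappa\,dr\le C\ve^{1/4}.
\tag{3.6}
\]
We apply the identity
\[
L_\pm L_\mp f=f_{tt}-af_{rr}\mp(L_\pm c)f_r
\tag{3.7}
\]
first to $U$ and then to $P$.

For $f=U$, it gives $|L_\pm L_\mp U|\le C\kappa\,\ve^{7/4}$ in $I$. From a point of $I$, integrate backward along $L_\pm$ until the bottom or a side of $I$ is first reached. By (3.1) and (3.6),
\[
|\p U|\le C\ve^2\quad\text{in }I .
\tag{3.8}
\]

Next, (2.4) gives $P_{tt}=(aP)_{rr}$ and $ra_{rr}=P+P_t-2a_r$. Hence
\[
P_{tt}-aP_{rr}=2a_r\Bigl(P_r-\frac Pr\Bigr)+(P+P_t)\frac Pr .
\]
Let $N(t)=\ve+\sup_{[t_0,t]\times\R}|\p P|$. We have $|P/r|\le N$, and $|P|\le C\ve\le CN$ by (3.3). So (3.7) and Lemma 3.1 give
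\[
|L_\pm L_\mp P|\le CkN(t)\le C\bigl(\ve/t+\kappa(r)\bigr)N(t).
\]
Integrate along $L_\pm$ from time $t_0$, where $|\p P|\le C\ve$ by (b). Using (3.6), we obtain
\[
N(t)\le C\ve+C\ve\int_{t_0}^tN(t')\,\frac{dt'}{t'}+C\ve^{1/4}N(t).
\]
For small $\ve$ the last term is absorbed on the left. Since $\ve\ln(t/t_0)\le b$, Gronwall's inequality yields
\[
|\p P|\le N\le C\ve .
\tag{3.9}
\]

For small $\ve$, (3.8) and (3.9) make the inequalities (3.2) strict. By continuity, (3.3) and (3.9) hold for all $t\in[t_0,T)$. By (3.4), the functions $u$, $u_t$, $u_r$, $u_{tr}$, $u_{rr}$ are then $O(\ve)$. So are $u_{tt}=aP/r$ and $u_r/r$, the latter because $u_r$ is odd. Thus $\sum_{|\alpha|\le2}|\nabla^\alpha u|\le C\ve$ on $[0,T)\times\R^3$. By (a), $T\ne T_\ve$, which is the assertion.
\end{proof}

Letting $b\uparrow\tau_0$, we conclude that
\[
\liminf_{\ve\to0}\ve\ln T_\ve\ge\tau_0 .
\tag{3.10}
\]

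\section{The upper bound for $T_\ve$ and the proof of Theorem 1.1}

\begin{proposition}
If $\tau_1>\tau_0$ and $\ve$ is small, then $T_\ve\le t_0e^{\tau_1/\ve}$.
\end{proposition}

\begin{proof}
By Lemma 2.1, $q_s(\tau_1,s_0)<0$. So there is an $s_1\in(s_0,M)$, independent of $\ve$, with $q(\tau_1,s_1)<q(\tau_1,s_0)$. Put $t_1=t_0e^{\tau_1/\ve}$ and suppose that $T_\ve>t_1$. Proposition 2.3 with $b=\tau_1+1$ gives
\[
X(t_1,s_1)-X(t_1,s_0)=q(\tau_1,s_1)-q(\tau_1,s_0)+O(\ve).
\]
The right side is negative for small $\ve$. This is impossible, because $X(t_1,\cdot)$ is increasing.
\end{proof}

\begin{remark}
After time $t_0$ this argument uses the equation only in the region $r\ge\rho(t)$, where the inequality $c\ge1/2$ is part of what is proved. So the solution has no smooth radial continuation beyond $t_1$, even if hyperbolicity is allowed to fail elsewhere.
\end{remark}

\begin{proof}[Proof of Theorem 1.1]
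By Lemma 2.1, $0<\tau_0<\infty$. Letting $\tau_1\downarrow\tau_0$ in Proposition 4.1 gives $\limsup_{\ve\to0}\ve\ln T_\ve\le\tau_0$. Together with (3.10), this proves the theorem.
\end{proof}

\end{document}
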